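\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Rep}{\mathcal{R}}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{rmk}[prop]{\it Remark}
\newtheorem{defi}[prop]{\bf Definition}

\begin{document}

\title[Relative property (T$_{ub}$) for semidirect products]{An elementary proof of relative property (T$_{ub}$) for semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumas and Vergara showed that, for a second countable locally compact group $G=H\ltimes N$ with $N$ nilpotent, relative property (T) of $(G,N)$ passes from unitary to uniformly bounded representations. We give a short, elementary proof, which works for every amenable $N$ and needs no countability assumption. It rests on a least-squares problem for intertwining operators, whose solution is a positive definite function on $G$. We also give a direct proof of their characterisation of relative property (T)${}_c$ by Kazhdan projections and invariant means.
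\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's property (T) \cite{Kaz} and its relative version are statements about unitary representations. It is natural to ask how much of this rigidity survives when the representations are only assumed to be uniformly bounded; see \cite{BFGM, DruNow, Ver}. For pairs of groups, this question was recently studied by Dumas and Vergara \cite{DV}. The purpose of this note is to give a simpler proof of their main theorem.

All representations below are strongly continuous and act on complex Hilbert spaces. Given a locally compact group $G$ and $c\geq 1$, we write $\pi\in\Rep_c(G)$ if $\pi$ is a representation of $G$ on a space $\Hil_\pi$ with $\|\pi(g)\|\leq c$ for all $g\in G$. Thus $\Rep_1(G)$ consists of the unitary representations. The space of vectors fixed by a subgroup $L$ is denoted by $\Hil_\pi^L$.

\begin{defi}[{\cite[Definition 1.1]{DV}}]
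Let $L$ be a closed subgroup of $G$. We say that $(G,L)$ has relative property (T)${}_c$ if no $\pi\in\Rep_c(G)$ with $\Hil_\pi^L=\{0\}$ has almost invariant vectors. The case $c=1$ is relative property (T). If the condition holds for all $c\geq 1$, we speak of relative property (T${}_{ub}$).
\end{defi}

We prove the following. As usual, a semidirect product of locally compact groups carries the product topology.

\begin{thm}\label{thm:main}
Let $G=H\ltimes N$ be a semidirect product of locally compact groups, with $N$ amenable. Then relative property (T) and relative property (T${}_{ub}$) are equivalent for the pair $(G,N)$.
\end{thm}

Nilpotent groups are amenable, so this contains both \cite[Theorem 1.7]{DV}, where $N$ is abelian, and \cite[Theorem 1.9]{DV}, where $N$ is nilpotent and $G$ is second countable.

In \cite{DV}, the abelian case is deduced from the Cornulier--Tessera criterion \cite{CorTes} (see also \cite{Ioa}) by means of complex spectral measures and a uniformly smooth renorming. The nilpotent case follows by induction on the nilpotency class, along the lines of Chatterji, Witte Morris and Shah \cite{CWMS}. The inductive step involves systems of imprimitivity, fibred tensor products, absolutely $2$-summing norms, Riesz projections and a measurable selection theorem.

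None of these tools is needed here. Starting from a uniformly bounded representation $\pi$ that is unitary on $N$, and from a unit vector $\xi$, we minimise
\[
\|T\xi-\xi\|^2+\|T^*\xi-\xi\|^2
\]
over the operators $T$ that intertwine $\pi|_N$ with its conjugate by $h\in H$. The solutions define a positive definite function on $G$, essentially because $X\leq|X|$ for every self-adjoint operator $X$. This function is bounded below where $\xi$ is almost invariant, because the multiples of $\pi(h)$ compete in the minimisation. Relative property (T) can then be applied directly.

The strategy of building a unitary representation of $H\ltimes N$ from data on $N$ comes from \cite{CorTes}, where $N$ is abelian and square roots of Radon--Nikodym derivatives are used. The usual noncommutative replacement for these is the standard form of a von Neumann algebra \cite{Haa}, whose inner product is a geometric mean of sesquilinear forms \cite{PusWor, Yam}. Our construction is an elementary substitute, modelled on the variational formula for the parallel sum, or harmonic mean \cite{AndTra}. Passing to the absolute value in order to obtain a positive minimiser is a classical device, and the positivity it gives here is akin to that in Sakai's linear Radon--Nikodym theorem \cite[\S 1.24]{Sak}. No result from the works cited in this paragraph is used in the proof.

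The other principal result of \cite{DV}, which extends \cite[Theorem 1.1]{Ver}, is a characterisation of relative property (T)${}_c$. It plays no role in our proof of Theorem \ref{thm:main}, but it also has a short proof, which we include. Let $\Rep_c(G,L)$ consist of those $\pi\in\Rep_c(G)$ with $\Hil_\pi^L=\Hil_\pi^G$. Let $\tilde A_c(G,L)$ be the Hausdorff completion of $L^1(G)$ for the seminorm $\sup_{\pi\in\Rep_c(G,L)}\|\pi(f)\|$, and let $B_c(G,L)\subseteq L^\infty(G)$ be its dual. Two standard facts enter the statement. First, $B_c(G,L)$ is a space of weakly almost periodic functions and has a unique invariant mean $m$; see \cite[\S 2.2]{Ver} and \cite[\S 2.3]{DV}. Second, $\Hil_\pi^G$ has the closed $G$-invariant complement $(\Hil_{\pi^*}^G)^\perp$, where $\pi^*(g)=\pi(g^{-1})^*$; see \cite[\S 2.3]{DruNow}. We write $p_\pi$ for the projection onto $\Hil_\pi^G$ with this kernel.

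\begin{thm}[{\cite[Theorem 1.2]{DV}}]\label{thm:char}
For a closed subgroup $L$ of a locally compact group $G$ and $c\geq 1$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $(G,L)$ has relative property (T)${}_c$.
\item[(ii)] Some sequence of probability densities $\rho_k\in C_c(G)$ converges in $\tilde A_c(G,L)$ to an idempotent $P$ with $\pi(P)=p_\pi$ for all $\pi\in\Rep_c(G,L)$.
\item[(iii)] The mean $m$ is weak*-continuous, that is, $m\in\tilde A_c(G,L)$.
\end{itemize}
When they hold, $P=m$.
\end{thm}

Section \ref{sec:prelim} recalls a few standard facts. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:char} in Section \ref{sec:char}. The results of \cite{DV} on extensions that need not split, such as their version of Serre's theorem, are neither used nor reproved.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is well known. Throughout, $G$ is a locally compact group, and inner products are linear in the first variable.

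\subsection{Kazhdan pairs}
A representation $\pi$ has almost invariant vectors if, for all compact $Q\subseteq G$ and $\varepsilon>0$, there is a unit vector $\xi$ with $\|\pi(s)\xi-\xi\|<\varepsilon$ for every $s\in Q$. If $(G,L)$ has relative property (T)${}_c$, then there are a compact set $Q\ni e$ and $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eq:gap}
\max_{s\in Q}\|\pi(s)\eta-\eta\|\geq\varepsilon\|\eta\|
\end{equation}
for all $\pi\in\Rep_c(G)$ with $\Hil_\pi^L=\{0\}$ and all $\eta\in\Hil_\pi$. Indeed, otherwise a direct sum of counterexamples, one for each $(Q,\varepsilon)$, would have almost invariant vectors and no nonzero $L$-invariant vector. We call $(Q,\varepsilon)$ a Kazhdan pair for $(\Rep_c(G),L)$.

\begin{lem}\label{lem:decay}
Let $(Q,\varepsilon)$ be a Kazhdan pair for $(\Rep_1(G),L)$ and put $\theta=\sqrt{1-\varepsilon^2/4}$. If $\sigma$ is a unitary representation of $G$ with $\Hil_\sigma^L=\{0\}$, and $v\in\Hil_\sigma$ is a unit vector, then
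\[
\min_{g\in Q^k}\re\langle\sigma(g)v,v\rangle\leq\theta^k\qquad\text{for all }k\geq1.
\]
\end{lem}
\begin{proof}
By \eqref{eq:gap} and the parallelogram law, for every $\eta\in\Hil_\sigma$ there is $s\in Q$ such that $\|\frac12(\eta+\sigma(s)\eta)\|\leq\theta\|\eta\|$. Starting from $v$ and applying this $k$ times, we obtain a convex combination of the vectors $\sigma(g)v$, $g\in Q^k$, of norm at most $\theta^k$. Now take its inner product with $v$.
\end{proof}

\subsection{Uniformly bounded representations}
The next lemma is the unitarisation argument of Day and Dixmier \cite{Day, Dix}. It is our only use of amenability.

\begin{lem}\label{lem:unitarise}
Let $\pi\in\Rep_c(G)$ and let $N$ be a closed amenable subgroup of $G$. There is an equivalent inner product on $\Hil_\pi$ for which $\pi|_N$ is unitary and $\pi$ still belongs to $\Rep_c(G)$.
\end{lem}
\begin{proof}
Define $\langle\xi,\eta\rangle'$ by applying a left invariant mean on $N$ to the bounded continuous function $n\mapsto\langle\pi(n^{-1})\xi,\pi(n^{-1})\eta\rangle$. This form is $N$-invariant, and $c^{-1}\|\xi\|\leq\|\xi\|'\leq c\|\xi\|$. Since $\|\pi(n^{-1}g)\xi\|\leq c\|\pi(n^{-1})\xi\|$ for all $n$ and $g$, we also have $\|\pi(g)\xi\|'\leq c\|\xi\|'$.
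\end{proof}

\begin{lem}\label{lem:adjoint}
For $\pi\in\Rep_c(G)$ and $\xi\in\Hil_\pi$, the map $g\mapsto\pi(g)^*\xi$ is norm continuous.
\end{lem}
\begin{proof}
For $f\in L^1(G)$, let $\pi(f)=\int_Gf(s)\pi(s)\,ds$. The map $g\mapsto\pi(f)\pi(g)=\pi(f*\delta_g)$ is norm continuous, so the lemma holds for vectors of the form $\pi(f)^*\eta$. These span a dense subspace, since a vector orthogonal to all of them is killed by every $\pi(f)$. The general case follows by uniform boundedness.
\end{proof}

\subsection{Positive definite functions}\label{ssec:gns}
A function $\varphi:G\to\mathbb{C}$ is positive definite if
\[
\sum_{i,j=1}^r\overline{z_i}z_j\,\varphi(g_i^{-1}g_j)\geq0
\]
for all $g_1,\dots,g_r\in G$ and $z_1,\dots,z_r\in\mathbb{C}$. If moreover $\varphi(e)=1$, the GNS construction \cite[Appendix C]{BHV} gives a unitary representation $\sigma$ of the abstract group $G$, with a cyclic unit vector $v$, such that $\varphi(g)=\langle\sigma(g)v,v\rangle$. This representation is strongly continuous as soon as $\varphi$ is continuous at $e$, because $\|\sigma(g)\sigma(s)v-\sigma(s)v\|^2=2-2\re\varphi(s^{-1}gs)$.

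\section{Relative property \texorpdfstring{(T$_{ub}$)}{(Tub)} for semidirect products of an amenable group}\label{sec:main}

We first construct the positive definite function described in the introduction, and then deduce Theorem \ref{thm:main}.

\begin{prop}\label{prop:extension}
Let $G=H\ltimes N$ be a semidirect product of locally compact groups. Let $\pi\in\Rep_c(G)$ be such that $\pi|_N$ is unitary, and let $\xi\in\Hil_\pi$ be a unit vector. Then there is a continuous positive definite function $\varphi$ on $G$ such that
\begin{itemize}
\item[(a)] $\varphi(n)=\langle\pi(n)\xi,\xi\rangle$ for all $n\in N$;
\item[(b)] $\re\varphi(h)\geq\dfrac{|\langle\pi(h)\xi,\xi\rangle|^2}{2c^2}$ for all $h\in H$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Construction.} For $h\in H$, consider the linear space
\[
I_h=\{T\in\mathbf{B}(\Hil_\pi)\mid T\pi(n)=\pi(hnh^{-1})T\ \text{ for all }n\in N\}.
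\]
It contains $\pi(h)$. Since $\pi|_N$ is unitary, $T\in I_h$ if and only if $T^*\in I_{h^{-1}}$. Put
\[
E(T)=\|T\xi-\xi\|^2+\|T^*\xi-\xi\|^2,\qquad d(h)=\inf_{T\in I_h}E(T),
\]
and call a sequence $(T_k)$ in $I_h$ \emph{minimising} if $E(T_k)\to d(h)$. For $S,T\in I_h$, the parallelogram law gives
\[
\tfrac12\|S\xi-T\xi\|^2\leq E(S)+E(T)-2E\left(\tfrac{S+T}{2}\right)\leq E(S)+E(T)-2d(h).
\]
Hence there is a vector $\xi_h$ such that $T_k\xi\to\xi_h$ for \emph{every} minimising sequence $(T_k)$ in $I_h$. We define
\[
\varphi(nh)=\langle\pi(n)\xi_h,\xi\rangle,\qquad n\in N,\ h\in H.
\]
Note that $\|\xi_h-\xi\|^2\leq d(h)\leq E(\pi(h))$. Thus $\xi_e=\xi$, which gives (a). By Lemma \ref{lem:adjoint}, the same estimate shows that $\xi_h\to\xi$ as $h\to e$, so $\varphi$ is continuous at $e$.

\smallskip
\emph{Lower bound.} Expanding the squares, we have
\[
E(T)=\|T\xi\|^2+\|T^*\xi\|^2-4\re\langle T\xi,\xi\rangle+2.
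\]
Along a minimising sequence, this yields $d(h)\geq2-4\re\varphi(h)$. For $T=c^{-2}\,\overline{a}\,\pi(h)$ with $a=\langle\pi(h)\xi,\xi\rangle$, it yields $d(h)\leq E(T)\leq2-2|a|^2/c^2$. Together, these two inequalities give (b).

\smallskip
\emph{Positive definiteness.} Let $g_1,\dots,g_r\in G$, and write $g_i=h_in_i$ with $h_i\in H$ and $n_i\in N$. Set $h_{ij}=h_i^{-1}h_j$. Since $g_i^{-1}g_j=n_i^{-1}(h_{ij}n_jh_{ij}^{-1})h_{ij}$, every minimising sequence $(T_k)$ in $I_{h_{ij}}$ satisfies
\begin{equation}\label{eq:limit}
\varphi(g_i^{-1}g_j)=\lim_k\,\langle T_k\pi(n_j)\xi,\pi(n_i)\xi\rangle.
\end{equation}
We will show that these $r^2$ sequences can be chosen to form positive operator matrices.

Let $\mathcal{M}$ be the set of operators $X=(X_{ij})$ on $\Hil_\pi^{\oplus r}$ with $X_{ij}\in I_{h_{ij}}$ for all $i,j$. This is the commutant of the unitary representation $n\mapsto\bigoplus_i\pi(h_i^{-1}nh_i)$ of $N$, so $X\in\mathcal{M}$ implies $|X|\in\mathcal{M}$. Let $\zeta_j\in\Hil_\pi^{\oplus r}$ have $\xi$ in position $j$ and $0$ elsewhere, and let $\zeta=\sum_j\zeta_j$. For self-adjoint $X$, we have $X_{ij}^*=X_{ji}$, and therefore
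\[
\sum_{i,j}E(X_{ij})=2\sum_{j}\|X\zeta_j-\zeta\|^2=2\sum_j\|X\zeta_j\|^2-4\langle X\zeta,\zeta\rangle+2r^2.
\]
Since $\||X|\zeta_j\|=\|X\zeta_j\|$ and $X\leq|X|$, it follows that
\begin{equation}\label{eq:abs}
\sum_{i,j}E(|X|_{ij})\leq\sum_{i,j}E(X_{ij}).
\end{equation}

Now choose self-adjoint $X_k\in\mathcal{M}$ such that each sequence of entries $((X_k)_{ij})_k$ is minimising in $I_{h_{ij}}$. To do so, take $\Id$ on the diagonal, any minimising sequences above it, and their adjoints below it; this works because $E(T^*)=E(T)$. Put $Y_k=|X_k|\in\mathcal{M}$. By \eqref{eq:abs},
\[
\sum_{i,j}\big(E((Y_k)_{ij})-d(h_{ij})\big)\leq\sum_{i,j}\big(E((X_k)_{ij})-d(h_{ij})\big)\longrightarrow0.
\]
All the terms on the left are nonnegative, so each sequence $((Y_k)_{ij})_k$ is minimising too. Given $z_1,\dots,z_r\in\mathbb{C}$, let $w=(z_j\pi(n_j)\xi)_j\in\Hil_\pi^{\oplus r}$. By \eqref{eq:limit},
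\[
\sum_{i,j}\overline{z_i}z_j\,\varphi(g_i^{-1}g_j)=\lim_k\,\langle Y_kw,w\rangle\geq0.
\]
Hence $\varphi$ is positive definite. Being continuous at $e$, it is continuous by Section \ref{ssec:gns}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Relative property (T${}_{ub}$) contains relative property (T) as the case $c=1$. Conversely, assume that $(G,N)$ has relative property (T), and fix $c\geq1$. Let $Q$ and $\theta<1$ be as in Lemma \ref{lem:decay}, with $L=N$, and choose $k$ such that $\theta^k\leq1/(4c^2)$. Let $K\subseteq G$ be a compact set containing both $n$ and $h$ whenever $n\in N$, $h\in H$ and $nh\in Q^k$.

Suppose that $\pi\in\Rep_c(G)$ has almost invariant vectors and that $\Hil_\pi^N=\{0\}$. Both conditions are unaffected by passing to an equivalent inner product, so by Lemma \ref{lem:unitarise} we may assume that $\pi|_N$ is unitary. Pick a unit vector $\xi$ with
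\[
\max_{s\in K}\|\pi(s)\xi-\xi\|\leq\frac1{8c^2}.
\]
Let $\varphi$ be given by Proposition \ref{prop:extension}, and let $(\sigma,v)$ be its GNS representation and cyclic vector.

We claim that $\Hil_\sigma^N=\{0\}$. Let $\mathcal{V}$ be the closed linear span of $\sigma(N)v$. By (a), the map $\sigma(n)v\mapsto\pi(n)\xi$ extends to an $N$-equivariant isometry $\mathcal{V}\to\Hil_\pi$, so $\mathcal{V}$ has no nonzero $N$-invariant vector. The orthogonal projection onto $\mathcal{V}$ commutes with $\sigma(N)$, and hence vanishes on $\Hil_\sigma^N$. In particular, $v\perp\Hil_\sigma^N$. Since $N$ is normal, $\Hil_\sigma^N$ is $G$-invariant, and the claim follows because $v$ is cyclic.

Now let $nh\in Q^k$. Using (a) again, we have
\[
|\varphi(nh)-\varphi(h)|=|\langle\sigma(h)v,\sigma(n^{-1})v-v\rangle|\leq\|\sigma(n)v-v\|=\|\pi(n)\xi-\xi\|\leq\frac1{8c^2}.
\]
Moreover, $|\langle\pi(h)\xi,\xi\rangle|\geq7/8$, so (b) gives
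\[
\re\langle\sigma(nh)v,v\rangle=\re\varphi(nh)\geq\frac{(7/8)^2}{2c^2}-\frac1{8c^2}=\frac{33}{128c^2}>\theta^k.
\]
This holds for every element of $Q^k$, which contradicts Lemma \ref{lem:decay}.
\end{proof}

\begin{rmk}
For arbitrary $N$, the same proof shows the following. If $(H\ltimes N,N)$ has relative property (T), then every uniformly bounded representation of $H\ltimes N$ that has almost invariant vectors and is unitarisable on $N$ has a nonzero $N$-invariant vector.
\end{rmk}

\section{Characterisation of relative property \texorpdfstring{(T)${}_c$}{(T)c}}\label{sec:char}

This section is independent of the previous one. The implication (i)$\implies$(ii) follows the random walk method of Dru\c{t}u and Nowak \cite{DruNow}, with the invariant norm of \cite[Proposition 2.3]{BFGM}. In the present setting, it can be carried out directly from the parallelogram law.

\begin{proof}[Proof of Theorem \ref{thm:char}]
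Write $\tilde A=\tilde A_c(G,L)$. This is a Banach algebra, and every $\pi\in\Rep_c(G,L)$ extends to a contractive homomorphism on it.

(i)$\implies$(ii): Let $(Q,\varepsilon)$ be a Kazhdan pair for $(\Rep_c(G),L)$, and put $\theta=\sqrt{1-\varepsilon^2/(4c^4)}$. Fix a probability density $u\in C_c(G)$. The densities $u_s=\frac12(u+\delta_s*u)$, $s\in Q$, are uniformly bounded and supported in a common compact set. Hence there are a probability density $f\in C_c(G)$ and $t\in(0,1)$ with $f\geq tu_s$ for all $s\in Q$. Put $\lambda=1-t+t\theta<1$.

First let $\pi\in\Rep_c(G)$ satisfy $\Hil_\pi^L=\{0\}$. The norm $\|\eta\|_\pi=\sup_g\|\pi(g)\eta\|$ is $G$-invariant, and $\|\eta\|\leq\|\eta\|_\pi\leq c\|\eta\|$. Given $\eta$, let $s\in Q$ attain the maximum in \eqref{eq:gap}. For every $g\in G$,
\[
\left\|\pi(g)\tfrac{\eta+\pi(s)\eta}2\right\|^2\leq\|\eta\|_\pi^2-\left\|\pi(g)\tfrac{\eta-\pi(s)\eta}2\right\|^2\leq\|\eta\|_\pi^2-\frac{\varepsilon^2}{4c^2}\|\eta\|^2\leq\theta^2\|\eta\|_\pi^2.
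\]
Taking $\eta=\pi(u)\xi$, we see that for every $\xi$ there is $s\in Q$ with $\|\pi(u_s)\xi\|_\pi\leq\theta\|\xi\|_\pi$. As $f-tu_s$ is nonnegative with integral $1-t$, we get $\|\pi(f)\xi\|_\pi\leq\lambda\|\xi\|_\pi$. Therefore $\|\pi(f)^k\|\leq c\lambda^k$.

Now let $\pi\in\Rep_c(G,L)$. The last estimate applies to the restriction of $\pi$ to $\ker p_\pi$, so $\pi(f)^k\to p_\pi$. Furthermore, $\pi(f)-\Id$ has norm at most $c+1$ and takes values in $\ker p_\pi$. Thus
\[
\|f^{*(k+1)}-f^{*k}\|_{\tilde A}\leq c(c+1)\lambda^k.
\]
It follows that the densities $\rho_k=f^{*k}$ converge to some $P\in\tilde A$, with $P^2=P$ and $\pi(P)=p_\pi$.

(ii)$\implies$(iii): As a limit of probability densities, $P$ is a mean on $B_c(G,L)$. For $s\in G$ and $\pi\in\Rep_c(G,L)$, we have $\pi(s)p_\pi=p_\pi=p_\pi\pi(s)$. Hence both $\delta_s*\rho_k-\rho_k$ and $\rho_k*\delta_s-\rho_k$ have norm at most $(c+1)\|\rho_k-P\|_{\tilde A}$, which tends to $0$. So $P$ is an invariant mean, and $m=P\in\tilde A$.

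(iii)$\implies$(i): Choose $f\in C_c(G)$ with $\|f-m\|_{\tilde A}\leq1/3$. Applying the trivial representation, we get $|\int_Gf|\geq2/3$. Let $\pi\in\Rep_c(G)$ satisfy $\Hil_\pi^L=\{0\}$, so that $\pi\in\Rep_c(G,L)$. Since $\langle\pi(m)\xi,\eta\rangle=m(\langle\pi(\cdot)\xi,\eta\rangle)$, the invariance of $m$ gives $\pi(s)\pi(m)=\pi(m)$ for all $s\in G$. Thus $\pi(m)=0$ and $\|\pi(f)\|\leq1/3$. For every unit vector $\xi\in\Hil_\pi$, we obtain
\[
\frac13\leq\left\|\int_Gf(s)(\pi(s)\xi-\xi)\,ds\right\|\leq\|f\|_1\max_{s\in\operatorname{supp}f}\|\pi(s)\xi-\xi\|.
\]
Hence $\pi$ does not have almost invariant vectors.
\end{proof}

\end{document}
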